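\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Reflections, cleanness, and real rank zero]
{Reflections, cleanness, and real rank zero in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cleanness of a unital $C^*$-algebra means that each of its elements becomes invertible after subtracting a suitable idempotent.
Cui, Ma, and Yuan showed that this property characterizes real rank zero, and that the inverse can then be given norm at most $2+\varepsilon$.
We give a shorter proof of their theorem that uses only the continuous functional calculus.
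The clean decomposition comes from the inequality $e^t\geqslant1+t$.
The converse is proved directly, without the theory of exchange rings.
\end{abstract}

\maketitle

\section{Introduction}

Following Brown and Pedersen \cite{BP-91}, we say that a unital $C^*$-algebra has \emph{real rank zero} when each self-adjoint element is a norm limit of invertible self-adjoint elements.
A unital ring is \emph{clean}, in the sense of Nicholson \cite{Nicholson-77}, when for each element $T$ there is an idempotent $P$ with $T-P$ invertible.

Clean rings are exchange rings \cite[Proposition~1.8(1)]{Nicholson-77}, and by a theorem of Ara, Goodearl, O'Meara, and Pardo \cite[Theorem~7.2]{AGOP-98}, the unital $C^*$-algebras that are exchange rings are exactly those of real rank zero.
Whether real rank zero implies cleanness was left open by \v{S}ter \cite{Ster-14}.
For von Neumann algebras the problem goes back to Lam (see \cite{Vas-10}), and partial answers were obtained in \cite{CHWYZ-22}.
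Cui, Ma, and Yuan recently settled both problems with the following result \cite[Theorem~1.1]{CMY-26}.

\begin{theorem}[Cui--Ma--Yuan]\label{thm main}
For a unital $C^*$-algebra $\mathcal A$, the three conditions below are equivalent:
\begin{enumerate}
\item[$(1)$] $\mathcal A$ has real rank zero;
\item[$(2)$] $\mathcal A$ is clean;
\item[$(3)$] given $T\in\mathcal A$ and $\varepsilon>0$, one can find an idempotent $P\in\mathcal A$ for which $T-P$ has an inverse of norm at most $2+\varepsilon$.
\end{enumerate}
\end{theorem}

As observed in \cite{CMY-26}, the element $T=(1/2)I$ shows that $2$ cannot be lowered.
The purpose of this note is to simplify the proofs of both nontrivial implications of Theorem~\ref{thm main}.
We work with \emph{reflections}, that is, elements $S$ with $S^2=I$, in place of idempotents.
A self-adjoint reflection is called a \emph{symmetry}.

For $(1)\Rightarrow(3)$, the proof in \cite{CMY-26} splits the identity into two projections and estimates the two corners of $\re T$.
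It then constructs a triangular idempotent so that the off-diagonal entries of a $2\times2$ operator matrix cancel in the real part.
We keep two ideas from that proof: a symmetry $J$ is obtained from an invertible approximant of $\re(2T-I)$, and invertibility is checked by showing that $J(T-P)$ has strictly positive real part.
Our idempotent is different, and it needs no corners, matrices, or cancellation.
The only troublesome term is a commutator $Z$ with $J$.
Such a commutator anticommutes with $J$, so $Je^Z$ is a reflection, and the required estimate is just $e^Z-Z\geqslant I$.
The form $Je^Z$ is the familiar polar decomposition of a reflection; see Corach, Porta, and Recht \cite{CPR-93} and also \cite[Section~5]{ACS-99}.

For $(2)\Rightarrow(1)$, the proof in \cite{CMY-26} quotes the two results on exchange rings mentioned above.
We instead write down invertible self-adjoint approximants explicitly, starting from a single clean decomposition.
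One step, conjugating the idempotent by the invertible summand, is borrowed from Nicholson's proof of \cite[Proposition~1.8(1)]{Nicholson-77}.
Neither \cite[Theorem~7.2]{AGOP-98} nor any other characterization of real rank zero is needed.

Section~\ref{sec proof} contains the proof of Theorem~\ref{thm main}, which relies on none of the works cited here, and recovers the bound $2$ for $AW^*$-algebras.
The further characterizations in \cite[Theorems~1.2--1.4]{CMY-26} are not reproved.

\section{Reflections and clean decompositions}
\label{sec proof}

Throughout, $\mathcal A$ is a unital $C^*$-algebra and $\re Y=(Y+Y^*)/2$.
The substitution $S=I-2P$ is a bijection from idempotents to reflections, and
\begin{equation}\label{equ dictionary}
    2(T-P)=X+S,\qquad\text{where } X=2T-I.
\end{equation}
Thus, $\mathcal A$ is clean exactly when for every $X\in\mathcal A$ some reflection $S\in\mathcal A$ makes $X+S$ invertible.

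We need two well-known facts about real parts.

\begin{lemma}\label{lem real-part}
Let $Y\in\mathcal A$.
\begin{enumerate}
\item[$(1)$] If $\re Y\geqslant cI$ with $c>0$, then $Y$ has an inverse of norm at most $c^{-1}$.
\item[$(2)$] If $Y$ is a reflection, then $\re Y$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=W+iL$ with $W$ and $L$ self-adjoint.

$(1)$ Put $D=W^{-1/2}$.
Since $DLD$ is self-adjoint, $DYD=I+iDLD$ has an inverse of norm at most $1$.
Hence $Y^{-1}=D(DYD)^{-1}D$ exists and has norm at most $\|D\|^2\leqslant c^{-1}$.

$(2)$ Taking real parts in $Y^2=I$ gives $W^2=I+L^2\geqslant I$.
\end{proof}

The next lemma supplies the reflection.

\begin{lemma}\label{lem exponential}
Let $X=H+iK$ with $H,K\in\mathcal A$ self-adjoint, and let $J\in\mathcal A$ be a symmetry with $\re(JH)\geqslant-\delta I$, where $0\leqslant\delta<1$.
Then there is a reflection $S\in\mathcal A$ for which $X+S$ has an inverse of norm at most $(1-\delta)^{-1}$.
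\end{lemma}

\begin{proof}
Put
\begin{equation*}
    Z=-\re(iJK)=\frac i2(KJ-JK),\qquad S=Je^Z.
\end{equation*}
Since $JZJ=-Z$, we have $S^2=e^{-Z}e^Z=I$.
Since $Z$ is self-adjoint and $e^t-t\geqslant1$ on $\mathbb R$,
\begin{equation*}
    \re\bigl(J(X+S)\bigr)=\re(JH)-Z+e^Z\geqslant(1-\delta)I.
\end{equation*}
As $J$ is unitary, Lemma~\ref{lem real-part}$(1)$ gives the result.
\end{proof}

We turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{thm main}]
Clearly $(3)$ implies $(2)$.

$(1)\Rightarrow(3)$.
Let $X=2T-I$, $H=\re X$, and $\delta=\varepsilon/(2+\varepsilon)$.
Choose an invertible self-adjoint $H_0\in\mathcal A$ with $\|H-H_0\|\leqslant\delta$.
The symmetry $J=H_0|H_0|^{-1}$ satisfies
\begin{equation*}
    \re(JH)=|H_0|+\re\bigl(J(H-H_0)\bigr)\geqslant-\delta I.
\end{equation*}
Take $S$ from Lemma~\ref{lem exponential} and set $P=(I-S)/2$.
By \eqref{equ dictionary}, $T-P$ has an inverse of norm at most $2/(1-\delta)=2+\varepsilon$.

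$(2)\Rightarrow(1)$.
Let $H\in\mathcal A$ be self-adjoint and let $\eta>0$.
Define $G=g(H)$ and $B=b(H)\geqslant0$, where
\begin{equation*}
    g(t)=\max\{-1,\min\{1,t/\eta\}\},\qquad
    b(t)=\sqrt{\max\{|t|-\eta,0\}}.
\end{equation*}
The scalar identities $(1-g^2)b=0$ and $g(t)b(t)^2=t-\eta g(t)$ give
\begin{equation*}
    (I-G^2)B=0,\qquad BGB=H-\eta G.
\end{equation*}
By cleanness, there is a reflection $S$ such that $U=G+S$ is invertible.
Since $SU-UG=I-G^2$, the reflection $R=U^{-1}SU$ satisfies
\begin{equation*}
    (R-G)B=U^{-1}(I-G^2)B=0.
\end{equation*}
Hence $BRB=H-\eta G$, and taking real parts gives $B(\re R)B=H-\eta G$.
By Lemma~\ref{lem real-part}$(2)$, the self-adjoint elements
\begin{equation*}
    (B+sI)(\re R)(B+sI),\qquad s>0,
\end{equation*}
are invertible.
As $s\to0$ they converge to $H-\eta G$, which lies within $\eta$ of $H$.
Since $\eta$ is arbitrary, $\mathcal A$ has real rank zero.
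\end{proof}

The case $\delta=0$ of Lemma~\ref{lem exponential} also yields \cite[Proposition~2.3]{CMY-26}.

\begin{corollary}\label{cor AW}
If $\mathcal A$ is an $AW^*$-algebra, for instance a von Neumann algebra, then condition $(3)$ of Theorem~\ref{thm main} holds with $\varepsilon=0$.
\end{corollary}

\begin{proof}
Let $H_+$ and $H_-$ be the positive and negative parts of $H=\re(2T-I)$.
The right annihilator of $H_-$ has the form $E\mathcal A$ for a projection $E$.
Then $EH_-=0$ and $EH_+=H_+$, so the symmetry $J=2E-I$ satisfies $JH=H_++H_-\geqslant0$.
Apply Lemma~\ref{lem exponential} with $\delta=0$, together with \eqref{equ dictionary}.
\end{proof}

Finally, the proof of Lemma~\ref{lem exponential} works with any continuous function $f\colon\mathbb R\to\mathbb R$ satisfying $f(t)f(-t)=1$ and $f(t)\geqslant1+t$ in place of the exponential.
The choice $f(t)=t+\sqrt{1+t^2}$ gives $\|S\|\leqslant1+2\|Z\|$.
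Since $\|Z\|\leqslant\|K\|\leqslant2\|T\|$ when $X=2T-I$, this also recovers the additional estimate $\|P\|\leqslant1+2\|T\|$ of \cite[Lemma~2.4]{CMY-26}.

\end{document}
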